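\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Result}[equation]{Result}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Lift}{\operatorname{Lift}}

\begin{document}

\title{Quotients of lifts and the principal fibration sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a principal fibration $E\to B$ classified by a map to $C$, Taylor found
every isotropy subgroup of the action of $[X,\Omega C]$ on $[X,E]$. His theorem
is proved here, for arbitrary based spaces, by writing down two homotopies.

A parallel computation with unit quaternions gives his enumeration of $[X,S^2]$
for a $4$-complex. It needs no fibration of classifying spaces or of mapping
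spaces.
\end{abstract}
\maketitle

\section{Statements and discussion}

Spaces, maps and homotopies are based unless the contrary is stated, and $[X,Y]$
stands for homotopy classes of maps. Put $I=[0,1]$. The principal fibration
classified by $w\colon B\to C$ is the projection $p\colon E\to B$, where
\[
E=\{(b,\ell)\in B\times C^I \mid \ell(0)=\ast,\ \ell(1)=w(b)\}
\]
is based using the constant path. Placing a loop in front of $\ell$ defines a
map $\Omega C\times E\to E$, and hence a left action of $[X,\Omega C]$ on
$[X,E]$. In the exact sequence
\begin{equation}\label{sequence}
[X,\Omega B]\longrightarrow[X,\Omega C]\longrightarrow[X,E]
\xrightarrow{\ p_\#\ }[X,B]\longrightarrow[X,C]
\end{equation}
of Peterson \cite{Peterson} and Nomura \cite{Nomura}, each non-empty fibre of
$p_\#$ is an orbit (Peterson and Thomas \cite{PT}). Counting a fibre therefore
comes down to finding an isotropy subgroup. Rutter \cite{Rutter} did this for
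H-spaces $B$ and $C$, and Taylor \cite{Taylor} did it in general.

To state the answer, let $LY\to Y$ be the free loop fibration. Given
$f\colon X\to Y$ and a space $Z$ over $Y$, write $\Lift(f,Z)$ for the set of
lifts of $f$ to $Z$, modulo homotopy through lifts. Concatenation makes
$\Lift(f,LY)$ a group. For $f\colon X\to B$, composition with $w$ is a
homomorphism $Lw_\#\colon\Lift(f,LB)\to\Lift(wf,LC)$.

\begin{Theorem}[{Taylor \cite[Theorem 1.2]{Taylor}}]\label{main}
Let $X$, $B$ and $C$ be any based spaces and let $f\colon X\to B$ be a map.
Every class in $p_\#^{-1}[f]$ contains a lift of $f$. If $e$ is such a lift, the
following hold.
\begin{enumerate}
\item The group $\Lift(wf,LC)$ acts freely and transitively on the right of
$\Lift(f,E)$.
\item The lift $e$ determines an isomorphism of groups
\[\bar\gamma_e\colon\Lift(wf,LC)\to[X,\Omega C].\]
\item The isotropy subgroup of $[e]\in[X,E]$ is the image of
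$\bar\gamma_e\circ Lw_\#$, and $g\mapsto g\cdot[e]$ induces a bijection from
the set of its left cosets to $p_\#^{-1}[f]$.
\end{enumerate}
\end{Theorem}

Taylor works in the space of maps $X\to C$, formed in a convenient category. He
obtains $\bar\gamma_e$ from a result on bi-torsors, and he obtains (3) from a
lemma on homotopies with one free end, proved by comparing two squares with a
triangle. The proof in \S\ref{proof} keeps his description of lifts as paths and
removes those three ingredients. A path with a moving end is followed by the
part of the route which that end has still to travel. The product has fixed
ends, and (3) can be read off from it.

\begin{Remark}
The device is an old one: it is the usual way to lift a homotopy in a path
fibration, see \cite[\S4.3]{Hatcher}. The saving claimed for
Theorem~\ref{main} is in steps and prerequisites, and no new principle is
involved. The theorem can also be extracted from the homotopy sequence of a
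fibration of mapping spaces based at $e$, or from Brown's sequence for a
fibration of groupoids \cite{Brown}. On those routes the content of (3) lies in
the exactness that is quoted, and the maps must still be identified. No exact
sequence, not even \eqref{sequence}, is used below.
\end{Remark}

There is more to be saved in Taylor's principal example. Cohomology has integer
coefficients. Let $p_\#\colon[X,S^2]\to H^2(X)$ and $h\colon[X,S^3]\to H^3(X)$
pull back fixed generators. If $X$ is a CW complex of dimension at most $4$,
then $h$ is an epimorphism of abelian groups whose kernel is killed by $2$
(Result~\ref{three}). So each $\beta\in H^2(X)$ gives a homomorphism
\[
\psi_\beta\colon H^1(X)\to[X,S^3],\qquad
\psi_\beta(\alpha)=2x\quad\text{for any $x$ with } h(x)=\alpha\cup\beta .
\]
Up to sign this is the map with the same name in \cite[\S6.3]{Taylor}.

\begin{Theorem}[{Taylor \cite[Theorem 6.6]{Taylor}}]\label{sphere}
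Suppose $X$ is a CW complex of dimension at most $4$. A class $\beta\in H^2(X)$
comes from $[X,S^2]$ exactly when $\beta\cup\beta=0$. In that case the cokernel
of $\psi_\beta$ acts freely and transitively on $p_\#^{-1}(\beta)$.
\end{Theorem}

The proof of Theorem~\ref{main} rests on the fact that two lifts of one map can
be divided, with quotient a map $X\to\Omega C$. In \S\ref{example}, maps to
$S^2$ are covered by equivariant maps from one fixed circle bundle to $S^3$.
These too can be divided, with quotient a map $X\to S^3$, and this proves
Theorem~\ref{sphere} directly. Taylor's deduction from Theorem~\ref{main} uses
the deviation of a map from being an H-map, a stable range argument, a spectral
sequence and the homology of $LS^2$. None of these is needed here.

\begin{Remark}
The closest earlier arguments for Theorem~\ref{sphere} also use quaternions.
Auckly and Kapitanski \cite[\S2]{AK} treat oriented $3$-manifolds. They compute
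the Chern class of a circle bundle over $S^2\times S^2$ and then use a fibration
of mapping spaces. Koshkin \cite{Koshkin} extends their method to maps from
$3$-complexes to homogeneous spaces. Kirby, Melvin and Teichner \cite{KMT} give
a framed bordism proof for oriented $4$-manifolds. Their Theorem~3 also finds
the isotropy subgroups of $[X,G]$ on $[X,G/T]$, for any CW complex $X$ and any
closed abelian subgroup $T$ of a topological group $G$, from the bundle
$G/T\to BT\to BG$.

The conjugation action and the degree two map $\kappa$ in \S\ref{example} are
taken from \cite{AK} and \cite{KMT}. Describing a map to projective space by
sections of a line bundle is classical; compare Crabb and Sutherland \cite{CS}.
The simplification comes from putting the two together, so that the conjugating
map and the homotopy which identifies the isotropy subgroup are both given by
formulas.
\end{Remark}

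\section{Recall of some standard facts}

\subsection{Paths of maps}\label{paths}
Only this subsection is needed for Theorem~\ref{main}. Give $Y^I$ the
compact-open topology. Since $I$ is compact Hausdorff, a function $Z\to Y^I$ is
continuous if and only if its adjoint $Z\times I\to Y$ is, for all spaces $Y$
and $Z$. This makes each formula in \S\ref{proof} continuous. The formulas serve
equally well in the category of compactly generated spaces.

A \emph{path} from $a\colon X\to Y$ to $b\colon X\to Y$ will mean a homotopy
from $a$ to $b$, or equivalently a map $X\to Y^I$ with ends $a$ and $b$. Write
$\lambda\sim\mu$ if two paths are homotopic through paths with the same ends.
Write $\lambda\mu$ for $\lambda$ followed by $\mu$, and $\lambda^{-1}$ for the
reverse of $\lambda$. The groupoid laws hold up to $\sim$, because the usual
homotopies change only the variable in $I$.

Let $c\colon X\to C$ be the constant map. By the definition of $E$, a map
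$X\to E$ is a pair $(f,\lambda)$, where $f\colon X\to B$ and $\lambda$ is a path
from $c$ to $wf$. Again by definition, the four sets in Theorem~\ref{main}
consist of $\sim$ classes of paths with the following ends.
\[
\begin{array}{c|c|c|c}
\Lift(f,E)&\Lift(f,LB)&\Lift(wf,LC)&[X,\Omega C]\\ \hline
c\text{ to }wf& f\text{ to }f& wf\text{ to }wf& c\text{ to }c
\end{array}
\]
The left action is $g\cdot(f,\lambda)=(f,g\lambda)$, and $Lw_\#$ takes a path
$\Phi$ to its image $w\Phi$.

\subsection{Bundles and spheres}\label{facts}
Section~\ref{example} uses the following textbook results about a CW complex
$X$. For the first two see \cite{Husemoller} and \cite[\S\S9, 12]{MS}, and for
the others see \cite[\S8.1]{Spanier} and \cite[Chapter 4]{Hatcher}.
\begin{itemize}
\item[(a)] The Euler class is a bijection from isomorphism classes of principal
circle bundles over $X$ to $H^2(X)$. The Euler class of the Hopf bundle
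generates $H^2(S^2)$.
\item[(b)] The Euler class of a Whitney sum of oriented vector bundles is the
cup product of their Euler classes. If $\dim X\leqslant4$, an oriented $4$-plane
bundle has a nowhere zero section if and only if its Euler class vanishes.
\item[(c)] Pulling back a generator identifies $[X,S^1]$ with $H^1(X)$. If
$\dim X\leqslant3$, then $h\colon[X,S^3]\to H^3(X)$ is a bijection (Hopf's
theorem).
\item[(d)] Based and free homotopy classes of maps from $X$ to $S^1$, $S^2$ or
$S^3$ agree. The group $\pi_4(S^3)$ has order $2$.
\end{itemize}

Quaternion multiplication makes $[X,S^3]$ a group. The map $h$ is a
homomorphism, since the multiplication pulls a generator $v\in H^3(S^3)$ back to
$v\times1+1\times v$. The next result is a weak form of Steenrod's
classification \cite{Steenrod}, and is what makes $\psi_\beta$ well defined.

\begin{Result}\label{three}
If $\dim X\leqslant4$, then $[X,S^3]$ is abelian, $h$ is onto, and the kernel of
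$h$ is killed by $2$.
\end{Result}
\begin{proof}
The commutator of two maps factors through $S^3\wedge S^3=S^6$, so it is
null-homotopic. A cellular $3$-cocycle defines a map from the $3$-skeleton $X^3$
to $S^3$, constant on $X^2$ and with the prescribed degree on each $3$-cell. The
cocycle condition says that this map extends over the $4$-cells, so $h$ is onto.
If $h(x)=0$, then $x$ is null-homotopic on $X^3$ by (c). Hence $x$ comes from
$[X/X^3,S^3]$, which is a product of copies of $\pi_4(S^3)$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

Write $e=(f,\lambda)$. The right action is concatenation. For lifts $(f,\mu)$
and $(f,\nu)$, the equation $\mu\phi\sim\nu$ has the unique solution
$\phi\sim\mu^{-1}\nu$, which is (1). For (2), put
\[
\bar\gamma_e(\phi)=\lambda\phi\lambda^{-1}.
\]
This is a homomorphism with inverse $g\mapsto\lambda^{-1}g\lambda$.

The rest follows from this criterion for two maps $X\to E$ to be homotopic:
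\begin{equation}\label{criterion}
(f,\mu)\simeq(f',\nu)\quad\Longleftrightarrow\quad
\nu\sim\mu\,(w\Phi)\ \text{ for some path $\Phi$ from $f$ to $f'$.}
\end{equation}
For a path $\Phi=(f_t)$ from $f$ to $f'$, let $\tau_t$ be the path
$r\mapsto wf_{t+r(1-t)}$ from $wf_t$ to $wf'$. Thus $\tau_0=w\Phi$ and $\tau_1$
is constant.

If $(f_t,\mu_t)$ is a homotopy from $(f,\mu)$ to $(f',\nu)$, take $\Phi=(f_t)$.
All the paths
\[
\mu_t\tau_t
\]
run from $c$ to $wf'$, so $\mu\,(w\Phi)=\mu_0\tau_0\sim\mu_1\tau_1\sim\nu$.
Conversely, if $\nu\sim\mu\,(w\Phi)$, then
\[
(f_t,\ \nu\tau_t^{-1})
\]
is a homotopy of maps $X\to E$. Since $\nu\tau_0^{-1}\sim\mu$ and
$\nu\tau_1^{-1}\sim\nu$, its ends are homotopic to $(f,\mu)$ and $(f',\nu)$.
This proves \eqref{criterion}.

By \eqref{criterion}, $g$ fixes $[e]$ if and only if
$g\lambda\sim\lambda\,(w\Phi)$ for some path $\Phi$ from $f$ to $f$. This says
that $g\sim\bar\gamma_e(w\Phi)$, so the isotropy subgroup is as stated. Finally,
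let $(f',\nu)$ represent a class in $p_\#^{-1}[f]$, choose a path $\Phi$ from
$f$ to $f'$, and put $\mu=\nu\,(w\Phi)^{-1}$. By \eqref{criterion} the class
contains the lift $(f,\mu)$, and so it equals $(\mu\lambda^{-1})\cdot[e]$. Hence
$p_\#^{-1}[f]$ is the orbit of $[e]$, which completes (3).\qed

\begin{Remark}
The equation $\bar\gamma_e(\phi)\cdot e=e\cdot\phi$ holds in $\Lift(f,E)$, so
$\bar\gamma_e$ is the isomorphism of \cite[\S2.3]{Taylor}. It depends on the
class of $e$ in $\Lift(f,E)$, and another lift changes it by an inner
automorphism. By (3), the image of $\bar\gamma_e\circ Lw_\#$ depends only on the
class of $e$ in $[X,E]$.
\end{Remark}

\section{An example: maps of a $4$-complex to $S^2$}\label{example}

This section proves Theorem~\ref{sphere}. Base points may be ignored by
\S\ref{facts}(d). Regard $S^3$ as the unit quaternions, $S^1$ as the unit
complex numbers and $S^2$ as the unit imaginary quaternions. Products and
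inverses of functions are now taken pointwise. The Hopf map $q\mapsto qiq^{-1}$
is a principal bundle for right multiplication by $S^1$. Take its Euler class as
the generator of $H^2(S^2)$. The other choice replaces $\beta$ by $-\beta$,
which affects neither $\beta\cup\beta$ nor the image of $\psi_\beta$.

Fix a principal circle bundle $P\to X$ with Euler class $\beta$. Functions on
$X$ will be identified with $S^1$-invariant functions on $P$. Call
$s\colon P\to S^3$ a \emph{frame} if $s(yz)=s(y)z$ for all $y\in P$ and
$z\in S^1$. A frame covers the map $sis^{-1}\colon X\to S^2$, and a frame
covering $e$ is the same thing as an isomorphism of $P$ with the pull-back of
the Hopf bundle along $e$. By \S\ref{facts}(a), the maps covered by frames are
precisely those with $p_\#[e]=\beta$.

\subsection{Existence}
Write $s=s'+js''$ with $s'$ and $s''$ complex valued. This identifies frames
with unit sections of $\xi\oplus\xi$, where $\xi$ is the complex line bundle
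whose sections are the equivariant maps $P\to\mathbb C$. The Euler class of
$\xi$ is $\pm\beta$, so by \S\ref{facts}(b) a frame exists if and only if
$\beta\cup\beta=0$.

\subsection{The isotropy subgroup}
Fix a frame $s$ and let $e=sis^{-1}$. For any $g\colon X\to S^3$, the product
$gs$ is a frame covering $geg^{-1}$. Every frame $r$ has this form, because
$g=rs^{-1}$ is $S^1$-invariant. So $[X,S^3]$ acts transitively on
$p_\#^{-1}(\beta)$ by conjugation. Moreover
\begin{equation}\label{isotropy}
e\simeq geg^{-1}\quad\Longleftrightarrow\quad
g\simeq s\alpha s^{-1}\ \text{ for some }\alpha\colon X\to S^1 .
\end{equation}
One direction holds because $s\alpha s^{-1}$ commutes with $sis^{-1}$.

For the other, note that if two frames $r$ and $r'$ cover the same map, then
$r^{-1}r'$ commutes with $i$. It therefore has values in $S^1$ and is
$S^1$-invariant. By \S\ref{facts}(a) applied to $X\times I$, a homotopy from $e$
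to $geg^{-1}$ is covered by a homotopy of frames $s_t$. After multiplying on the
right by $s_0^{-1}s$, assume that $s_0=s$. The frames $s_1$ and $gs$ cover the
same map, so $gs=s_1\alpha$ for some $\alpha\colon X\to S^1$. Then
\[
s_t\,\alpha\,s^{-1}
\]
is $S^1$-invariant, and is a homotopy from $s\alpha s^{-1}$ to $g$. This proves
\eqref{isotropy}.

\subsection{The factor of two}
Define $\kappa\colon S^1\times S^2\to S^3$ by $\kappa(a+bi,u)=a+bu$. Since real
numbers are central,
\[
s\alpha s^{-1}=\kappa\circ(\alpha,e).
\]
The preimage of $S^3\setminus\{\pm1\}$ consists of the two open sets $b>0$ and
$b<0$, and $\kappa$ maps each of them homeomorphically onto it. They are
exchanged by $(z,u)\mapsto(\bar z,-u)$. This involution leaves $\kappa$
unchanged, and it preserves orientation because it reverses the orientation of
both factors. Hence $\kappa$ has degree $\pm2$.

By Hopf's theorem and the additivity of $h$, $\kappa$ is homotopic to the
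pointwise square of a map $\sigma\colon S^1\times S^2\to S^3$ of degree $\pm1$.
Let $x\in[X,S^3]$ be the class of $\sigma\circ(\alpha,e)$, and regard $\alpha$
as an element of $H^1(X)$. Then $h(x)=\pm\alpha\cup\beta$, and so
\[
[s\alpha s^{-1}]=2x=\psi_\beta(\pm\alpha).
\]
By \eqref{isotropy} the isotropy subgroup of $[e]$ is the image of $\psi_\beta$.
Since $[X,S^3]$ is abelian and acts transitively, Theorem~\ref{sphere}
follows.\qed

\begin{Corollary}[Pontrjagin \cite{Pontrjagin}]
If $\dim X\leqslant3$, then for every $\beta\in H^2(X)$ the set
$p_\#^{-1}(\beta)$ is in bijection with
$H^3(X)/\bigl(2\beta\cup H^1(X)\bigr)$.
\end{Corollary}
\begin{proof}
Here $\beta\cup\beta=0$ and $h$ is an isomorphism.
\end{proof}

\begin{Example}
Let $X$ be the $3$-torus and let $\beta$ be $d\geqslant1$ times a primitive
class. By Poincar\'e duality $\beta\cup H^1(X)=d\,H^3(X)$, so exactly $2d$
homotopy classes of maps $X\to S^2$ pull the generator back to $\beta$.
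\end{Example}

\end{document}
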